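\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}

\begin{document}
\title{A necessary and sufficient condition for the local null controllability of $m$ coupled Navier--Stokes systems}
\author{Claude}
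\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider $m$ Navier--Stokes systems in dimension $N=2,3$, with no-slip conditions, constant zero-order couplings, and localized controls having $N-1$ components. We prove that a small initial state can be driven to rest if and only if it takes its values in an explicit subspace. This is the smallest subspace of $\R^m$ that contains the range of the control matrix and is stable under the viscosity matrix, the coupling matrix and the entrywise product. The resulting condition for local null controllability is much weaker than the Kalman condition of the linearized system. For instance, a single force applied with distinct nonzero gains controls any number of identical fluids. The proof combines a residue computation on multilinear wave interactions with a cancellation between rotated copies of a flow. We also show that a cascade of three-dimensional Navier--Stokes systems, with first-order couplings, is locally null controllable by one scalar control.
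\end{abstract}

\section{Introduction}

A system of parabolic equations can often be driven to rest by fewer controls than it has equations, and the basic problem is to decide when. For heat equations, cascade couplings suffice \cite{GT}, and for constant couplings the answer is a Kalman rank condition \cite{ABDG}. Takahashi, de Teresa and Wu-Zhang carried this theory over to fluids. In \cite{TTW1} they controlled cascades of $m$ Stokes systems, and locally of $m$ Navier--Stokes systems, by $N-1$ scalar controls. A Kalman condition for Stokes systems followed in \cite{TTW2}, and was extended by Le Balc'h and de Teresa \cite{LT}. For Navier--Stokes systems this theory gives only sufficient conditions, since it treats convection as a perturbation. Our aim is to find the exact condition for the nonlinear problem.

Let $\Omega\subset\R^N$, $N=2,3$, be a bounded connected open set of class $C^\infty$, and let $\omega\subset\Omega$ be open and nonempty. Set $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. We study
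\begin{equation}\label{sys}
\begin{cases}
\partial_ty-\nu\Delta y+(y\cdot\nabla)y+\nabla p=Ay+(B\cdot\nabla)y+Dv1_\omega&\text{in }Q,\\
\nabla\cdot y=0&\text{in }Q,\\
y=0&\text{on }\Sigma,\\
y(\cdot,0)=y_0&\text{in }\Omega.
\end{cases}
\end{equation}
The state $y=(y^{(1)},\dots,y^{(m)})$ has values in $\R^m\otimes\R^N$, and the control $v=(v^{(1)},\dots,v^{(r)})$ in $\R^r\otimes\R^N$. The constant real matrices $\nu$, $A=(a_{i,j})$ (of size $m\times m$) and $D$ (of size $m\times r$) act on the first factor, and $\nu$ is symmetric positive definite. With $B_{i,j}\in\R^N$, we write
\[
((y\cdot\nabla)z)^{(i)}=(y^{(i)}\cdot\nabla)z^{(i)},\qquad ((B\cdot\nabla)y)^{(i)}=\sum_j(B_{i,j}\cdot\nabla)y^{(j)}.
\]
Let $\cH$ and $\cV$ be the closures in $L^2$ and $H^1$ of the $m$-tuples of divergence-free test fields in $\Omega$. A solution is \emph{strong} if it belongs to
$\cX_T=L^2(0,T;H^2)\cap C([0,T];\cV)\cap H^1(0,T;\cH)$.

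Denote by $u\circ u'=(u_iu'_i)_i$ the entrywise product. Let $W$ be the smallest subspace of $\R^m$ such that
\begin{equation}\label{defW}
\operatorname{Range}D\subset W,\qquad \nu W\subset W,\qquad AW\subset W,\qquad W\circ W\subset W.
\end{equation}
Our main result identifies the small states that can be driven to rest.

\begin{theorem}\label{T1}
Assume $B=0$.
\begin{itemize}
\item[(i)] There exist $C,\theta>0$ with the following property. Let $T\in(0,1]$, and let $y_0\in\cV$ have values in $W\otimes\R^N$ and satisfy $\|y_0\|_\cV\le e^{-C/T^4}$. Then there is a continuous control $v$ with
\[
v^{(1)}_N=\dots=v^{(r)}_N=0,\qquad\|v\|_{L^\infty}\le\|y_0\|_\cV^\theta,
\]
for which \eqref{sys} has a strong solution with $y(\cdot,T)=0$.
\item[(ii)] If a strong solution of \eqref{sys}, with any $v\in L^2(Q)$, vanishes at some time $T>0$, then $y_0$ has values in $W\otimes\R^N$.
\end{itemize}
In particular, \eqref{sys} is locally null controllable, in some time or in every time, if and only if $W=\R^m$.
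\end{theorem}

\begin{remark}
A subalgebra of $(\R^m,\circ)$ or $(\C^m,\circ)$ is spanned by the indicator vectors of disjoint sets of indices. So $W\ne\R^m$ means that the equations preserve, whatever the control, a nonempty set of relations $y^{(i)}=0$ or $y^{(i)}=y^{(j)}$. Such invariant sets of equalities are the patterns of synchrony of network dynamics \cite{SGP}. Theorem \ref{T1} says that there is no other obstruction.
\end{remark}

\begin{remark}
The linearized system is null controllable exactly when $(\lambda\nu-A,D)$ satisfies the Kalman rank condition for each Stokes eigenvalue $\lambda$ \cite{TTW2,LT}. This is far more restrictive, as two examples with $r=1$ show.

If the entries of $D$ are distinct and nonzero, then $W=\R^m$ for all $\nu$ and $A$. For $\nu=\mathrm{Id}$ and $A=0$ the Kalman rank is $1$, yet one force brings all $m$ fluids to rest.

Next let $m=4$, $\nu=\mathrm{Id}$, $D=(1,0,0,0)^\top$, $a_{2,1}=a_{4,2}=a_{4,3}=1$, $a_{3,1}=-1$, and let the other $a_{i,j}$ vanish. In the linearized system the control has no effect on the fourth fluid. But $W$ contains $(0,1,-1,0)$, its square, and the image of this square by $A$, so $W=\R^4$.
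\end{remark}

Our second result concerns the cascades of \cite{TTW1}, for which two scalar controls were needed when $N=3$.

\begin{theorem}\label{T2}
Assume that $\nu$ is diagonal, $r=1$, $D=(1,0,\dots,0)^\top$, and
\[
a_{i,i-1}\ne0\quad(2\le i\le m),\qquad a_{i,j}=0\quad(i\ge j+2),\qquad B_{i,j}=0\quad(i\ge j+1).
\]
Let $e\in\R^N$ be a unit vector. There exist $C,\theta>0$ such that, if $T\in(0,1]$ and $\|y_0\|_\cV\le e^{-C/T^4}$, there is a continuous control $v$, everywhere parallel to $e$, with $\|v\|_{L^\infty}\le\|y_0\|_\cV^\theta$, for which \eqref{sys} has a strong solution with $y(\cdot,T)=0$.
\end{theorem}

For one fluid, local null controllability with $N-1$ scalar controls is proved in \cite{CaG}, following \cite{CG}. With one scalar control in dimension three it is due to Coron and Lissy \cite{CL}; the linearized system may then fail to be controllable \cite{LZ}. The recent preprints \cite{HLZ,LLWZ} obtain global results, again for one fluid. Coupled systems with an uncontrollable linearization have been treated for reaction--diffusion equations with particular nonlinear couplings, such as odd powers \cite{CGR,CGu,LBT}. Infinitely many lost directions are recovered by a power series expansion in \cite{BM}, for a specially designed nonlinearity. Our theorems are local. We do not know whether Theorem \ref{T1} has an analogue for $B\ne0$, or for controls with one component when $N=3$.

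The proofs start from a fictitious force $\Delta^kg$ acting on \emph{every} equation, which drives the linearized system to rest. We imitate this force by the convective term of a compactly supported flow driven by the true control. An error of size $\|g\|^{1+\beta}$, $\beta>0$, is acceptable, because it can be removed by iteration. For Theorem \ref{T1} the imitation has two parts. First, $\Delta^kg$ is exactly a finite sum of multilinear interactions of controlled waves. Second, the self-interactions of these waves, which can be much larger than the desired force, are cancelled by placing rotated copies of the flow side by side.

Several ingredients have known origins. Fictitious controls and their algebraic elimination are used in \cite{CL}. Cancelling the bad terms of an expansion by symmetries is the idea of Sussmann's theorem in finite dimension \cite{Su}. Forces are generated from oscillations in \cite{AS} and in convex integration \cite{DS}, whose decomposition of a stress we use for Theorem \ref{T2}. Removing the pressure with the Laplacian comes from \cite{CG,TTW1}. The iteration in time is in the spirit of \cite{LR,LTT}, and a related one appears in \cite{LLWZ}.

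Section \ref{S2} contains an observability inequality and two lemmas on moments. In Section \ref{S3} we construct the flows. The two theorems are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Except in the proof of Theorem \ref{T1}(ii), we take $T\le1$, all velocities and forces have values in $W\otimes\R^N$, and $\nu,A$ are restricted to the Euclidean space $W$. In the setting of Theorem \ref{T2} we have $W=\R^m$. We fix a ball $\omega_0\Subset\omega$ and set
\[
\cL=\partial_t-\nu\Delta-A-B\cdot\nabla,\qquad\cN(z)=\cL z+(z\cdot\nabla)z.
\]
The Leray projectors of $\Omega$ and $\R^N$ are denoted by $\cP$ and $\mathbb P$. Elements of $\cH$ remain divergence-free when extended by zero, so $\|\cP f\|_{L^2}\le\|\mathbb Pf\|_{L^2}$ for $f$ supported in $\Omega$.

\subsection{Regularity and observability for the Stokes systems}

We use the standard estimates, uniform in $T\le1$,
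\begin{equation}\label{reg}
\|y\|_{\cX_T}\le C\big(\|y(0)\|_\cV+\|\cP\cL y\|_{L^2(Q)}\big),\qquad\|(y\cdot\nabla)z\|_{L^2(Q)}\le C\|y\|_{\cX_T}\|z\|_{\cX_T}.
\end{equation}
The adjoint system, with $\varphi_T\in\cH$, is
\begin{equation}\label{adj}
\cL^*\varphi+\nabla\pi=0,\quad\nabla\cdot\varphi=0\ \text{ in }Q,\qquad\varphi=0\ \text{ on }\Sigma,\qquad\varphi(T)=\varphi_T.
\end{equation}
Analyticity of the semigroup and elliptic regularity for the Stokes problem \cite{Te} give, for every $j$,
\begin{equation}\label{smooth}
|\varphi|_j:=\|\varphi\|_{C^j(\overline\Omega\times[0,3T/4])}\le C_jT^{-C_j}\|\varphi_T\|_{\cV'}.
\end{equation}

We recall the Carleman estimate of Fursikov and Imanuvilov \cite{FI}. There are a function $\eta\in C^2(\overline\Omega)$, comparable to the distance to $\partial\Omega$, and constants $\eta_*>\max\eta$, $s_0$ and $C$ with the following property. If $s\ge s_0$, $\sigma(t)=s\,t^{-2}(T-t)^{-2}$ and $u=0$ on $\Sigma$, then
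\begin{equation}\label{carl}
\iint_Qe^{2\sigma(\eta-\eta_*)}\big(\sigma^3|u|^2+\sigma|\nabla u|^2\big)\le C\iint_Qe^{2\sigma(\eta-\eta_*)}|\cL^*u|^2+C\iint_{\omega_0\times(0,T)}e^{2\sigma(\eta-\eta_*)}\sigma^3|u|^2.
\end{equation}
Here we have diagonalized $\nu$ and absorbed the lower-order terms. The estimate is usually stated with $t^{-1}(T-t)^{-1}$, and higher powers, as in \cite{TTW1}, require no change in its proof. Note that $\sigma\ge s$ and $|\sigma'|\le C\sigma^{3/2}$.

\begin{lemma}\label{Lobs}
Let $k\ge1$, with $k=1$ if $B\ne0$. For each $y_0\in\cH$ there is $g\in L^2(\omega_0\times(T/4,T/2))$, extended by zero, such that $\|g\|_{L^2}\le e^{C/T^4}\|y_0\|_\cH$ and
\begin{equation}\label{dual}
\int_\Omega y_0\cdot\varphi(0)+\iint_Qg\cdot\Delta^k\varphi=0\qquad\text{for every solution of \eqref{adj}.}
\end{equation}
\end{lemma}

\begin{proof}
By duality it suffices to prove
\begin{equation}\label{obs}
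\|\varphi(0)\|_\cH\le e^{C/T^4}\|\Delta^k\varphi\|_{L^2(\omega_0\times(T/4,T/2))}.
\end{equation}
Consider first a solution that is smooth on $\overline Q$. Since $\Delta\pi=0$, we have $\cL^*\Delta\varphi=0$. Set $d=\sigma^{-4/5}$ and $\varrho=\exp(2\sigma^{1/5}-\eta_*\sigma)$. We apply \eqref{carl} to $u=\chi(\eta/d)\Delta\varphi$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$.

The function $\cL^*u$ is bounded by $C\sigma^2(|\Delta\varphi|+|\nabla\Delta\varphi|)$. It is supported in $\{\eta\le d\}$, where the exponential weight is at most $\varrho^2e^{-2\sigma^{1/5}}$. On $\{\eta\ge2d\}$ the weight is at least $\varrho^2$. Hence
\[
\int_0^T\varrho^2\|\Delta\varphi\|^2_{L^2(\eta\ge2d)}\le C\int_0^T\varrho^2d^2\|\varphi\|_{H^3}^2+C\iint_{\omega_0\times(0,T)}|\Delta\varphi|^2.
\]
The trace inequality on surfaces parallel to $\partial\Omega$ gives
\[
\|\Delta\varphi\|^2_{L^2(\eta\le2d)}\le Cd\|\Delta\varphi\|_{L^2}\|\Delta\varphi\|_{H^1}\le\tfrac12\|\Delta\varphi\|_{L^2}^2+Cd^2\|\varphi\|_{H^3}^2 .
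\]
As $\varphi=0$ on $\Sigma$, we can thus replace the left-hand side of the previous estimate by $\int\varrho^2\|\varphi\|_{H^2}^2$.

Stokes regularity gives $\|\varphi\|_{H^3}\le C(\|\partial_t\varphi\|_{H^1}+\|\varphi\|_{H^2})$. The field $\partial_t\varphi$ also solves the adjoint equations. Its energy inequality, multiplied by $\varrho^2d^2$ and integrated in time, yields
\[
\int_0^T\varrho^2d^2\|\partial_t\varphi\|_{H^1}^2\le C\int_0^T\varrho^2d^2\sigma^{3/2}\|\partial_t\varphi\|_{L^2}^2\le Cs^{-1/10}\int_0^T\varrho^2\|\varphi\|_{H^2}^2.
\]
For a fixed large $s$ we obtain $\int\varrho^2\|\varphi\|_{H^2}^2\le C\iint_{\omega_0\times(0,T)}|\Delta\varphi|^2$. Moreover $\varrho\ge e^{-C/T^4}$ on the middle third of $(0,T)$. We apply this on $(T/4,T/2)$, where every solution is smooth. Together with the energy estimate, it gives \eqref{obs} for $k=1$.

If $B=0$, the Stokes operator $\mathcal A_0=-\cP\Delta$ commutes with the adjoint semigroup. Since $\mathcal A_0\varphi+\Delta\varphi$ is a harmonic gradient, $\Delta\mathcal A_0^{k-1}\varphi=\pm\Delta^k\varphi$. The case $k=1$, applied to $\mathcal A_0^{k-1}\varphi$, gives \eqref{obs}.
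\end{proof}

\subsection{Forces with vanishing moments}

Until the end of Section \ref{S3} we assume $B=0$ and work in $\R^N\times\R$. Given a compact interval $\mathcal T\subset[0,1]$, let $U(\rho)$ be the $\rho$-neighbourhood of $\{0\}\times\mathcal T$. No constant will depend on $\mathcal T$. We call a compactly supported field $f$ \emph{$K$-balanced} if $\int f(x,t)\cdot\phi(x)\,dx=0$ for all $t$ and all divergence-free polynomial fields $\phi$ of degree at most $K$. Such a force can almost be absorbed by a compactly supported flow, without any control.

\begin{lemma}\label{Lcorr}
Let $\rho$ be small and let $f\in C_c^\infty(U(\rho))$ be $K$-balanced. There is a divergence-free $w\in C_c^\infty(U(\rho^{1/4}))$ such that, in space-time norms,
\[
\|w\|_{H^j}\le C_j\rho^{-j-2}\|f\|_{H^{j+2}}\quad(j\ge0),\qquad\|\mathbb P(\cL w-f)\|_{L^2}\le C_K\rho^{K/2}\|f\|_{H^4}.
\]
\end{lemma}

\begin{proof}
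Let $\chi\in C_c^\infty(\R^N)$ be even and equal to $1$ on the unit ball. Set $\Phi=\mathfrak k*f$, where
\[
\widehat{\mathfrak k}(\tau,\xi)=(1-\chi(\rho^{1/2}\xi))\,|\xi|^{-2}(i\tau+|\xi|^2\nu-A)^{-1}.
\]
For $|\xi|\ge\rho^{-1/2}$ the inverse matrix is $O(|\xi|^{-2})$, so $|\partial^\alpha\widehat{\mathfrak k}|\le C_\alpha\rho^{|\alpha|/2}$. Take a standard cutoff $\vartheta\in C_c^\infty(U(\rho^{1/4}))$ equal to $1$ on $U(\rho^{1/4}/2)$, and put $w=(\nabla\operatorname{div}-\Delta)(\vartheta\Phi)$. The first estimate follows, and
\[
\cL w-\mathbb Pf=-\chi(-i\rho^{1/2}\nabla)\mathbb Pf-\cL(\nabla\operatorname{div}-\Delta)\big((1-\vartheta)\Phi\big).
\]
If $b\perp\xi$, the Taylor polynomials of $be^{-i\xi\cdot x}$ are divergence-free. The spatial Fourier transform of $\mathbb Pf(t)$ is therefore bounded by $C(\rho|\xi|)^{K+1}\|f(t)\|_{L^1}$, which settles the first term.

For the second, let $\psi(X)$, $X=(x,t)$, be smooth, zero near $0$ and equal to $1$ for $|X|\ge1/4$. On the support of $1-\vartheta$ we may replace $\mathfrak k$ by
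\[
\psi(\rho^{-1/4}X)\mathfrak k=\rho^{-M/2}\psi_M(\rho^{-1/4}X)\,|X|^{2M}\mathfrak k,\qquad\psi_M=|X|^{-2M}\psi.
\]
For large integers $M$ we have $\widehat\psi_M\in L^1$, so the Fourier transform of this kernel is bounded by $C_M\rho^{M/2}$. Thus $\|(1-\vartheta)\Phi\|_{H^4}\le C_M\rho^{M/2-1}\|f\|_{H^4}$, and we take $M$ large.
\end{proof}

A matrix $R\in O(N)$ acts on fields by $(R_*z)^{(i)}(x,t)=Rz^{(i)}(R^{-1}x,t)$. This action commutes with $\cN$ and with $D$. The next lemma will let us use it to produce balanced forces.

\begin{lemma}\label{Lsym}
Let $K\ge1$ and $n\ge2$. There is a finite family of matrices $R_c\in O(N)$, signs $\varsigma_c\in\{\pm1\}^n$ and pairwise disjoint nonempty finite sets $Y_c\subset\mathbb Z$ such that:
\begin{itemize}
\item[(a)] for $0\le j\le K$, the sum $\sum_{y\in Y_c}y^j$ does not depend on $c$;
\item[(b)] if $\phi$ is a divergence-free polynomial field of degree at most $K$ and $\alpha\in\mathbb N^n$, $|\alpha|\le n$, then $\sum_c\varsigma_c^\alpha(R_c^{-1})_*\phi$ equals $2^n\phi$ for $\alpha=(1,\dots,1)$, and $0$ otherwise;
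\item[(c)] $\sum_{c:R_c=R}\varsigma_c=0$ for every $R$.
\end{itemize}
\end{lemma}

\begin{proof}
The Haar average of $(R^{-1})_*\phi$ is an $O(N)$-equivariant polynomial field, hence of the form $b(|x|^2)x$. It is divergence-free, so it vanishes. Thus $0$ lies in the relative interior of the convex hull of the operators $(R^{-1})_*$, acting on the finite-dimensional space of these $\phi$. Rational matrices are dense in $O(N)$, and they give rational operators in a rational basis. So $0$ is a convex combination of finitely many of them, with rational weights. We clear denominators and multiply by the inverse of one matrix. This gives a finite list, with repetitions and with first entry $\mathrm{Id}$, over which $\sum(R^{-1})_*=0$.

Pair every entry except the first with every $\varsigma\in\{\pm1\}^n$. Pair the first with each $\varsigma$ exactly $1+\varsigma_1\cdots\varsigma_n$ times. Then (c) holds because $n\ge2$. The sum in (b) equals $(\sum_\varsigma\varsigma_1\cdots\varsigma_n\varsigma^\alpha)\phi$, which proves (b).

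Property (a) is Prouhet's theorem \cite{Wr}. If there are $b$ pairs, one sorts the integers in $[0,b^{K+1})$ by their digit sum in base $b$, modulo $b$.
\end{proof}

\section{The forces generated by the convective term}\label{S3}

For $\gamma=(\tau,\xi)\in\C\times\C^N$, set $\xi^2=\sum\xi_j^2$, $E_\gamma=\exp(\tau t+\xi\cdot x)$, and
\[
G(\gamma)=(\tau-\xi^2\nu-A)^{-1}\otimes\Big(\mathrm{Id}-\frac{\xi\xi^\top}{\xi^2}\Big),\qquad d(\gamma)=\xi^2\det(\tau-\xi^2\nu-A).
\]
Thus $G(\gamma)fE_\gamma$ is the response of the Stokes system to the force $fE_\gamma$, and $dG$ is a polynomial. Dot products are bilinear, and real spaces are complexified when needed.

Consider $n$ \emph{inputs} $(\gamma_l,f_l)$ with $f_l\in\operatorname{Range}D\otimes\C^N$. For nonempty $I\subset[n]=\{1,\dots,n\}$, write $\gamma_I=(\tau_I,\xi_I)=\sum_{l\in I}\gamma_l$. Define rational functions with values in $W\otimes\C^N$ by
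\begin{equation}\label{rec}
F_{\{l\}}=f_l,\qquad Z_I=G(\gamma_I)F_I,\qquad F_I^{(i)}=-\sum_{\emptyset\ne J\subsetneq I}(Z_J^{(i)}\cdot\xi_I)\,Z_{I\setminus J}^{(i)}\quad(|I|\ge2).
\end{equation}
Expanded, $F_{[n]}$ is a sum over binary trees with leaves $1,\dots,n$. Each term contains one factor $G(\gamma_I)$ for each node $I\ne[n]$ of its tree. Hence
\[
\Psi=F_{[n]}\prod_{\emptyset\ne I\subsetneq[n]}d(\gamma_I)
\]
is a polynomial. We view $F_{[n]}$ and $\Psi$ as functions of the total frequency $\zeta=\gamma_{[n]}$, with \emph{parameters} $\gamma_1,\dots,\gamma_{n-1}$, $f_1,\dots,f_n$. We call $\Psi$ an \emph{interaction symbol of order $n$} if $n\ge2$, the parameters are real, and $d(\gamma_I)\ne0$ for $\emptyset\ne I\subset[n-1]$. With $\partial=(\partial_t,\nabla)$, the operator $\Psi(\partial)$ maps scalar functions to forces.

This section has two results. The first says that interaction symbols generate all the forces we need.

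\begin{proposition}\label{Palg}
There exist $k\ge1$, interaction symbols $\Psi_1,\dots,\Psi_L$, and real polynomials $\Theta_1,\dots,\Theta_L$ with values in $(W\otimes\R^N)^*$, such that
\[
\mathbb P\Delta^kg=\mathbb P\sum_{l=1}^L\Psi_l(\partial)\Theta_l(\partial)g\qquad\text{for all }g\in C_c^\infty(\R^{N+1};W\otimes\R^N).
\]
\end{proposition}

The second says that each symbol is realized by a small flow.

\begin{proposition}\label{Pcell}
Let $\Psi$ be an interaction symbol of order $n$. There exist $C_0$ and $j_0$ such that the following holds for every $M\ge1$ and every $h>0$ small enough in terms of $M$. Let $0<\varepsilon<1$, and let $g$ be a smooth scalar function supported in $\{|x|<h\}\times\mathcal T$ with $\|g\|_{C^{j_0}}\le1$. Then there are $z,v\in C_c^\infty(U(h^{5^{-n}}))$ with $\nabla\cdot z=0$ and $v_N=0$, and a probability measure $\mu$ on $\{|x|\le h^{5^{-n}}\}$, such that
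\begin{align*}
\|z\|_{C^2}+\|v\|_{C^0}&\le C_M\,\varepsilon h^{-C_0},\\
\big\|\mathbb P\big(Dv-\cN(z)-\varepsilon^n\Psi(\partial)(\mu*g)\big)\big\|_{L^2}&\le C_M\big(\varepsilon^{n+1}h^{-C_0}+h^M\big).
\end{align*}
\end{proposition}

It is essential that $C_0$ and $j_0$ do not depend on $M$.

\begin{proof}[Proof of Proposition \ref{Palg}]
Write $\zeta=(\tau_0,\xi_0)$. For $i=1,2$, let $\cM_i$ be the $\C[\zeta]$-module generated by the gradient symbols $u\otimes\xi_0$, $u\in W$, and by all the $\Psi$ with at least $i$ inputs. Since $\Psi$ is polynomial in its parameters, we get the same module if, for each $n$, the parameters are restricted to a Zariski dense set.

Let $\cO$ be the ring of holomorphic germs at a point $\zeta^*=(\tau^*,\xi^*)$. Let $X_i$ be the space of $u\in W\otimes\C$ such that $u\otimes\C^N\subset\cO\cM_i$ at every $\zeta^*$ with $(\xi^*)^2\ne0$. Then $X_2\subset X_1$ and $\operatorname{Range}D\subset X_1$. We will show that $X_2=W\otimes\C$.

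\medskip\noindent\textbf{Step 1. A double residue.}
Fix $\zeta^*$ with $(\xi^*)^2\ne0$, and $u,u'\in X_1$. Let $b=b(\xi_0)$ be a holomorphic germ with $b\cdot\xi_0=0$ and $b^2=1$. Put $S_\tau=\nu^{-1}(\tau-A)$. We claim that, for all large real $\tau$ and all $j,j'\ge0$,
\begin{equation}\label{res}
\big(S_\tau^j\nu^{-1}u\circ S_{\tau_0-\tau}^{j'}\nu^{-1}u'\big)\otimes b\in\cO\cM_2.
\end{equation}

Let $s_*$ and $s_*'$ be eigenvalues of $S_\tau$ and $S_{\tau^*-\tau}$. As $\tau\to\infty$, both $s_*/\tau$ and $-s_*'/\tau$ approach the spectrum of $\nu^{-1}$, which is positive. So $s_*$, $s_*'$ and $s_*-s_*'$ are nonzero and of size $\tau$. For $(s,s',\zeta)$ near the base point $(s_*,s_*',\zeta^*)$, define
\[
a=\frac{\xi_0^2+s-s'}{2\xi_0^2},\qquad c=\sqrt{s-a^2\xi_0^2},\qquad\xi=a\xi_0+cb,\qquad\xi'=\xi_0-\xi.
\]
The radicand has size $\tau^2$, so $c$ has a nonvanishing holomorphic branch. We have $\xi^2=s$ and $(\xi')^2=s'$. Set $\gamma=(\tau,\xi)$ and $\gamma'=\zeta-\gamma$. The vectors
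\[
p=c\xi_0-a\xi_0^2\,b,\qquad p'=c\xi_0+(1-a)\xi_0^2\,b
\]
satisfy $p\cdot\xi=p'\cdot\xi'=0$ and
\begin{equation}\label{pol}
(p\cdot\xi_0)p'+(p'\cdot\xi_0)p=c\,\xi_0^2\big((s'-s)b+2c\xi_0\big).
\end{equation}

Since $u,u'\in X_1$ and $s_*s_*'\ne0$, there are finite sums
\[
u\otimes p=\sum_\alpha h_\alpha F^\alpha(\gamma)+h_0\otimes\xi,\qquad u'\otimes p'=\sum_\beta h'_\beta F^\beta(\gamma')+h_0'\otimes\xi'.
\]
Here the coefficients are holomorphic near the base point, and each $F^\alpha$, $F^\beta$ is a function $F_{[n]}$ with fixed parameters. Let $J$ and $J'$ index the inputs of $F^\alpha(\gamma)$ and $F^\beta(\gamma')$. Putting the two lists together, we get a function $F^{\alpha\beta}=F_{J\sqcup J'}$ with total frequency $\zeta$.

We may assume that $d(\gamma_I)\ne0$ at the base point for every nonempty $I\subsetneq J\sqcup J'$ other than $J$ and $J'$. Indeed, such an $I$ meets $J$ or $J'$ in a nonempty proper subset, whose frequency is a surjective affine function of the corresponding parameters. It therefore suffices to choose generic parameters, first for the $F^\alpha$ and then for the $F^\beta$.

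The only trees having both $J$ and $J'$ as nodes are those whose root splits into $J$ and $J'$. Also $G$ annihilates gradients, and $G(\gamma)(u\otimes p)=(S_\tau-s)^{-1}\nu^{-1}u\otimes p$. Consequently
\[
\sum_{\alpha,\beta}h_\alpha h'_\beta F^{\alpha\beta}=-\big[(S_\tau-s)^{-1}\nu^{-1}u\circ(S_{\tau_0-\tau}-s')^{-1}\nu^{-1}u'\big]\otimes\big[(p\cdot\xi_0)p'+(p'\cdot\xi_0)p\big]+H_1+H_2,
\]
where $H_1$ does not contain $G(\gamma)$ and $H_2$ does not contain $G(\gamma')$.

Multiply this identity by $s^j(s')^{j'}/(c\,\xi_0^2(s'-s))$, and integrate over small circles around $s_*$ and $s'_*$, with $\zeta$ close to $\zeta^*$. The terms $H_1$ and $H_2$ disappear, since they are holomorphic inside the circle in $s$ and in $s'$ respectively.

The integral of the left-hand side lies in $\cO\cM_2$. Indeed, the denominators $d(\gamma_I)$ do not vanish on the product of the circles. The numerator of $F^{\alpha\beta}$, expanded in its parameters, is a combination of finitely many fixed elements of $\cM_2$ with coefficients holomorphic in $(s,s',\zeta)$.

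We now sum over all pairs $(s_*,s_*')$. By \eqref{pol} and Cauchy's formula, the right-hand side gives a nonzero multiple of the expression in \eqref{res}, plus a gradient. This proves the claim.

\medskip\noindent\textbf{Step 2. The space $X_2$ is an invariant algebra.}
Near $\xi^*$, the space $\xi_0^\perp$ has a holomorphic orthonormal basis, which together with $\xi_0$ spans $\C^N$. So \eqref{res} holds for every constant $b\in\C^N$. Its left-hand side is polynomial in $\tau$, and its leading coefficient gives
\[
\nu^{-j-1}u\circ\nu^{-j'-1}u'\in X_2 .
\]
Let $Y=\sum_{j\ge1}\nu^{-j}X_1$. By the Cayley--Hamilton theorem, $Y$ is $\nu$-invariant and contains $X_1$. Thus $Y\circ Y\subset X_2\subset X_1\subset Y$. Hence $Y$ is a subalgebra of $\C^m$. It has a unit $\mathbf 1_Y$, which is an indicator vector, and therefore $Y=X_1=X_2$.

Let $u\in Y$ and $w=\nu^{-1}A\nu^{-1}u$. Taking $(j,j')=(1,0)$ in \eqref{res} gives $w\circ Y\subset Y$. Taking $(j,j')=(1,1)$ and $u'=u$ then gives $w\circ w\in Y$. So $w$ vanishes wherever $\mathbf 1_Y$ does, and $w=w\circ\mathbf 1_Y\in Y$. Hence $AY\subset Y$. By the minimality of $W$, we conclude that $X_2=W\otimes\C$.

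\medskip\noindent\textbf{Step 3. Conclusion.}
The ring $\C[\zeta]$ is Noetherian, and the parameters of interaction symbols are Zariski dense. So $\cM_2$ is generated by the columns of a real polynomial matrix $\mathbf M(\zeta)$, each of them a gradient or an interaction symbol. By Step 2, $\mathbf M(\zeta)$ maps onto $W\otimes\C^N$ whenever $\xi_0^2\ne0$. By the Nullstellensatz, some power $(\xi_0^2)^k$, $k\ge1$, lies in the ideal of its maximal minors. Cramer's rule then gives a polynomial matrix $\Theta$ with $\mathbf M\Theta=(\xi_0^2)^k\mathrm{Id}$. Taking the real parts of the coefficients of $\Theta$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcell}]
Let $K$ be a large integer, to be fixed at the end. We call a function \emph{moderate} if each of its space-time Sobolev norms that we use is at most $C_Kh^{-C}$, with $C$ independent of $K$. The construction has $n$ stages, and each loses a number of derivatives that is independent of $K$. So only finitely many norms occur, and this determines $j_0$.

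Set $\rho_i=h^{5^{1-i}}$. For $i=2,\dots,n+1$ we construct polynomials $z,v,\fr$ in $\lambda=(\lambda_1,\dots,\lambda_n)$, with moderate coefficients in $C_c^\infty(U(\rho_i))$, and a nonzero finite sum $\mu$ of unit Dirac masses in $\{|x|\le\rho_i\}$, such that
\begin{equation}\label{ind}
Dv-\cN(z)=\lambda_1\cdots\lambda_n\,\Psi(\partial)(\mu*g)+\fr+\fe
\end{equation}
and:
\begin{itemize}
\item $z$ is divergence-free and has no constant term in $\lambda$, and $v$ is linear in $\lambda$;
\item every monomial of $\fr$ has degree at least $i$ and is divisible by some $\lambda_l^2$;
\item $\|\mathbb P\fe\|_{L^2}\le C_K\rho_i^{K/2}h^{-C}$ for $\lambda\in[-1,1]^n$, with $C$ independent of $K$.
\end{itemize}

\noindent\textbf{Step 1. The case $i=2$.}
We solve the multilinear part of the equations exactly, using nested supports. With the parameters of $\Psi$ and the convention $\gamma_\emptyset=0$, set
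\[
q_l(\gamma)=\prod_{I\subset[l-1],\ I\cup\{l\}\ne[n]}d(\gamma+\gamma_I).
\]
Choose moderate cutoffs $\chi_1,\dots,\chi_{n-1}\in C_c^\infty(U(nh))$ such that $\chi_l=1$ near the support of $\chi_{l+1}$, and $\chi_{n-1}=1$ near that of $g$. Put
\[
\phi_l=\frac{\chi_lE_{\gamma_l}}{q_l(\gamma_l)}\quad(l<n),\qquad\phi_n=E_{-\gamma_{[n-1]}}\,g\prod_{\emptyset\ne I\subset[n-1]}d(\gamma_I).
\]
Let $I\subsetneq[n]$ have largest element $l$. When the other frequencies are kept fixed, $q_lZ_I$ is a polynomial in $\gamma_l$. We substitute $\partial$ for $\gamma_l$ and define
\[
z_I=E_{\gamma_{I\setminus\{l\}}}\,(q_lZ_I)(\partial)\phi_l .
\]
This field is divergence-free and supported in $\operatorname{supp}\phi_l$. If $l<n$, it equals $Z_IE_{\gamma_I}$ on the interior of $\{\chi_l=1\}$.

We claim that, modulo gradients of compactly supported functions,
\[
\cL z_{\{l\}}=f_l\,q_l(\partial)\phi_l,\qquad\cL z_I+\sum_{\emptyset\ne J\subsetneq I}(z_J\cdot\nabla)z_{I\setminus J}=0\quad(2\le|I|<n),
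\]
\[
\sum_{\emptyset\ne J\subsetneq[n]}(z_J\cdot\nabla)z_{[n]\setminus J}=-\Psi(\partial)g.
\]
Indeed, in each product one factor contains the largest index $l$, and the other is a pure exponential near $\operatorname{supp}\phi_l$. Every term is thus $E_{\gamma_{I\setminus\{l\}}}$ times a constant-coefficient operator applied to $\phi_l$. The identities between the symbols are \eqref{rec} multiplied by $q_l$, since $Z_J\cdot\xi_J=0$. For $I\ne[n]$, the symbol of the pressure is $q_l\,\xi_I\cdot F_I/\xi_I^2$, which is also a polynomial.

Let $\lambda_I=\prod_{l\in I}\lambda_l$ and $z=\sum\lambda_Iz_I$. Using a fixed right inverse of $D$ on its range, choose $v$ with $Dv=\sum\lambda_lf_lq_l(\partial)\phi_l$. Then \eqref{ind} holds with $\mu=\delta_0$, $\mathbb P\fe=0$ and
\[
\fr=-\sum_{I\cap J\ne\emptyset}\lambda_I\lambda_J(z_I\cdot\nabla)z_J .
\]

\noindent\textbf{Step 2. From $i$ to $i+1$, for $i\le n$.}
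Let $e_N$ be the last basis vector of $\R^N$. With the family of Lemma \ref{Lsym}, define, for a field $u$ depending polynomially on $\lambda$,
\[
(\cJ u)(\lambda)(x,t)=\sum_c\sum_{y\in Y_c}\big[(R_c)_*u(\varsigma_c\circ\lambda)\big](x-3\rho_iye_N,t).
\]
The copies of $z$ in $\cJ z$ have disjoint supports, all contained in $U(C_K\rho_i)$. Hence
\[
D\cJ v-\cN(\cJ z)=\cJ\big(Dv-\cN(z)\big).
\]

Let $\phi$ be a divergence-free polynomial field of degree at most $K$. By (a), the field $\widetilde\phi=\sum_{y\in Y_c}\phi(\cdot+3\rho_iye_N)$ does not depend on $c$. The coefficients of $\lambda^\alpha$ therefore satisfy
\[
\int(\cJ u)_\alpha\cdot\phi\,dx=\int u_\alpha\cdot\sum_c\varsigma_c^\alpha(R_c^{-1})_*\widetilde\phi\,dx.
\]
Fix one index $c$ and set $\mu'=2^n\sum_{y\in Y_c}\delta_{3\rho_iye_N}$. By (b), the coefficient $(\cJ u)_\alpha$ is $K$-balanced if $|\alpha|\le n$ and $\alpha\ne(1,\dots,1)$. If $\alpha=(1,\dots,1)$, then $(\cJ u)_\alpha-\mu'*u_\alpha$ is $K$-balanced. It follows that
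\[
D\cJ v-\cN(\cJ z)=\lambda_1\cdots\lambda_n\Psi(\partial)(\mu'*\mu*g)+\widetilde\fr+\cJ\fe,
\]
where all the coefficients of $\widetilde\fr$ of degree at most $n$ are $K$-balanced. The monomials of $\widetilde\fr$ are among $\lambda_1\cdots\lambda_n$ and those of $\fr$.

Apply Lemma \ref{Lcorr}, with $\rho=C_K\rho_i$, to each $\widetilde\fr_\alpha$ with $|\alpha|\le n$. We obtain moderate fields $w_\alpha$, which are supported in $U(\rho_{i+1})$ when $h$ is small. Put $w=\sum\lambda^\alpha w_\alpha$, and replace $(z,v,\mu)$ by $(\cJ z+w,\cJ v,\mu'*\mu)$. The new $\fe$ is $\cJ\fe+\sum_{|\alpha|\le n}\lambda^\alpha(\widetilde\fr_\alpha-\cL w_\alpha)$, which satisfies the required bound. The new $\fr$ is
\[
\sum_{|\alpha|>n}\lambda^\alpha\widetilde\fr_\alpha-(\cJ z\cdot\nabla)w-(w\cdot\nabla)\cJ z-(w\cdot\nabla)w.
\]
Each of its monomials has degree greater than $n$, or is a proper multiple of a monomial of $\fr$. In both cases it has degree at least $i+1$ and is divisible by some $\lambda_l^2$. This completes the induction.

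\medskip\noindent\textbf{Step 3. Removing the last component of the control.}
At the stage $i=n+1$, the control has the form $\cJ v$ with $v$ linear in $\lambda$. The translations in $\cJ$ are parallel to $e_N$, and the sets $Y_c$ have the same cardinality. By (c), this control has zero integral on every line parallel to $e_N$. Denoting it again by $v$, we see that $\pi=\int_{-\infty}^{x_N}v_N$ is moderate and supported in the convex set $U(\rho_{n+1})$. We replace $v$ by $v-\nabla\pi$, which does not change $\mathbb PDv$.

Finally, let $|\mu|\ge1$ be the mass of $\mu$. Take all the $\lambda_l$ equal to $\varepsilon|\mu|^{-1/n}$, and replace $\mu$ by $\mu/|\mu|$. Choosing $K$ so that $\rho_{n+1}^{K/2}h^{-C}\le h^M$ gives the result.
\end{proof}

\section{Proof of the main results}\label{S4}

\subsection{A sufficient condition for local null controllability}

We call a control \emph{admissible} if $v_N=0$ (for Theorem \ref{T1}) or if $v$ is parallel to $e$ (for Theorem \ref{T2}).

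\begin{proposition}\label{Pit}
Let $k\ge1$, with $k=1$ if $B\ne0$. Assume that there are $0<\beta\le\theta\le1/3$ and $j$ with the following property. For all small $\delta$, all $T\in[\delta^\beta,1]$ and all $g\in L^2(\omega_0\times(T/4,T/2))$ of norm at most $\delta$, there are $z,v\in C_c^\infty(\omega\times(0,3T/4))$, with $\nabla\cdot z=0$ and $v$ admissible, such that, with $F=\cP(Dv-\cN(z))$,
\begin{equation}\label{imit}
\|z\|_{C^2}+\|v\|_{C^0}\le\delta^{2\theta},\qquad\|F\|_{L^2(Q)}\le\delta^{1-\theta},\qquad\Big|\iint_Q(F\cdot\varphi-g\cdot\Delta^k\varphi)\Big|\le\delta^{1+\beta}|\varphi|_j
\end{equation}
for all solutions of \eqref{adj}. Then there is $C$ such that, for $T\le1$, every $y_0$ with $\|y_0\|_\cV\le e^{-C/T^4}$ is driven to $0$ at time $T$, along a strong solution, by a continuous admissible control with $\|v\|_{L^\infty}\le\|y_0\|_\cV^\theta$.
\end{proposition}

\begin{proof}
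\textbf{Step 1. One time interval.}
Let $C_1$ be large, $\delta$ small, $\delta^\beta\le T$ and $\|y_0\|_\cV\le e^{-C_1/T^4}\delta$. Take $g$ from Lemma \ref{Lobs}, and then $z,v,F$ from the hypothesis. Let $\widehat y\in\cX_T$ solve $\cP\cL\widehat y=F$ with $\widehat y(0)=y_0$. By \eqref{reg}, $\|\widehat y\|_{\cX_T}\le C\delta^{1-\theta}$. By \eqref{dual},
\[
\int_\Omega\widehat y(T)\cdot\varphi_T=\iint_Q(F\cdot\varphi-g\cdot\Delta^k\varphi),
\]
so \eqref{imit} and \eqref{smooth} give $\|\widehat y(T)\|_\cV\le CT^{-C}\delta^{1+\beta}$.

The field $y=z+\widehat y+w$ solves \eqref{sys} if
\[
\cP\cL w=-\cP\big[(y\cdot\nabla)y-(z\cdot\nabla)z\big],\qquad w(0)=0.
\]
On the ball $\|w\|_{\cX_T}\le\delta^{1-\theta}$, the right-hand side has $L^2$ norm at most $C\delta^{1+\theta}$ and Lipschitz constant at most $C\delta^{2\theta}$. The Banach fixed point theorem gives a solution with $\|w\|_{\cX_T}\le C\delta^{1+\theta}$. Therefore
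\begin{equation}\label{step}
\|y\|_{\cX_T}\le C\delta^{2\theta},\qquad\|y(T)\|_\cV\le e^{C_1/T^4}\delta^{1+\beta}.
\end{equation}

\noindent\textbf{Step 2. Iteration.}
Let $0<\|y_0\|_\cV\le e^{-C/T^4}$, and set
\[
q=(1+\beta/2)^{-1/4},\qquad T_n=(1-q)q^nT,\qquad\delta_0=\|y_0\|_\cV^{1/2},\qquad\delta_{n+1}=\delta_n^{1+\beta/2}.
\]
The quantity $T_n^4|\log\delta_n|$ does not depend on $n$ and is at least $(1-q)^4C/2$. If $C$ is large, it follows that every $\delta_n$ is small, that $\delta_n^\beta\le T_n$, and that
\[
\|y_0\|_\cV\le e^{-C_1/T_0^4}\delta_0,\qquad e^{C_1/T_n^4}\delta_n^{1+\beta}\le e^{-C_1/T_{n+1}^4}\delta_{n+1}.
\]
So Step 1 applies on consecutive intervals of lengths $T_n$, whose sum is $T$. Since $\sum\delta_n^{2\theta}<\infty$, \eqref{step} shows that the resulting solution belongs to $\cX_T$ and vanishes at $T$. The control is smooth before $T$, tends uniformly to $0$ at $T$, and is bounded by $\delta_0^{2\theta}=\|y_0\|_\cV^\theta$.
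\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of (i)]
We may assume $W\ne\{0\}$. We check the hypothesis of Proposition \ref{Pit}, with $k,\Psi_l,\Theta_l$ from Proposition \ref{Palg}. Let $n_l$ be the order of $\Psi_l$ and let $n=\max n_l$. For a small $\kappa>0$, to be fixed below, set
\[
\theta=\frac1{4n},\qquad h=\delta^\kappa,\qquad\beta=\tfrac12\kappa\,5^{-n-1},\qquad\ell=\delta^{2\beta}=h^{5^{-n-1}}.
\]
Cover $\omega_0$ by disjoint cubes $\cC$ of side $\ell$, each of which meets $\omega_0$. In each cube choose points $x_{\cC,1},\dots,x_{\cC,L}$ such that the balls of radius $\ell^5$ around them are disjoint and contained in $\cC$. Let $g_\cC(t)$ be the mollification at scale $h$ of $\int_\cC g(x,t)\,dx$, and let $\varpi_h(x)$ be a standard mollifier supported in $\{|x|<h\}$. The functions
\[
\Theta_l(\partial)\big[\varpi_h(x)g_\cC(t)\big]
\]
have $C^{j_0}$ norm at most $\delta h^{-C_1}$, for some $C_1$. We divide them by $\delta h^{-C_1}$ and apply Proposition \ref{Pcell} with
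\[
\Psi=\Psi_l,\qquad\varepsilon=(\delta h^{-C_1})^{1/n_l},\qquad\mathcal T=[T/4-h,T/2+h].
\]
Translate the resulting flows and controls to the points $x_{\cC,l}$, and call their sums $z$ and $v$. The supports of the summands are disjoint. They lie in $\omega\times(0,3T/4)$, because $\ell\le\delta^\beta T$.

There are at most $h^{-N}$ summands. So, for some $C_2\ge\max(1,C_1)$ independent of $\kappa$ and $M$,
\[
\|z\|_{C^2}+\|v\|_{C^0}\le C_M\delta^{4\theta}h^{-C_2},\qquad\|F-\cP F_0\|_{L^2}\le C_M\big(\delta^{1+4\theta}h^{-C_2}+h^{M-N}\big),\qquad\|F_0\|_{L^2}\le\delta h^{-C_2},
\]
where
\[
F_0=\sum_l\Psi_l(\partial)\Theta_l(\partial)g_l,\qquad g_l=\sum_\cC(\mu_{\cC,l}*\varpi_h)(x-x_{\cC,l})\,g_\cC(t).
\]
We first fix $\kappa=\theta/(2C_2)$, and then $M$ such that $h^{M-N}\le\delta^2$. For small $\delta$, the first two bounds in \eqref{imit} follow, and $\|F-\cP F_0\|_{L^2}\le\delta^{1+3\theta}$.

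Let $\varphi_l=(\Psi_l(\partial)\Theta_l(\partial))^*\varphi$. Since $\nabla\cdot\varphi=0$, Proposition \ref{Palg} gives $\sum\varphi_l=\Delta^k\varphi$. The $\mu_{\cC,l}$ are probability measures, so $g_l$ is obtained from $g$ by moving mass over distances $O(\ell)$. For a fixed large $j$ we deduce
\[
\Big|\iint_Q(F_0\cdot\varphi-g\cdot\Delta^k\varphi)\Big|=\Big|\sum_l\iint_Q(g_l-g)\cdot\varphi_l\Big|\le C\ell\delta|\varphi|_j=C\delta^{1+2\beta}|\varphi|_j .
\]
This gives the last bound in \eqref{imit}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Pi$ be the orthogonal projection of $\R^m$ onto $W^\perp$. Set $w=\Pi y$ and $\overline y=y-w$. By \eqref{defW} and the symmetry of $\nu$,
\[
\Pi\nu=\nu\Pi,\qquad\Pi A=\Pi A\Pi,\qquad\Pi D=0,\qquad\Pi\big[(\overline y\cdot\nabla)\overline y\big]=0 .
\]
Hence, with $\mathcal A_0=-\cP\Delta$,
\[
\|\partial_tw+\nu\mathcal A_0w\|_\cH=\big\|\cP\Pi\big[Aw-(w\cdot\nabla)y-(\overline y\cdot\nabla)w\big]\big\|_\cH\le C(1+\|y\|_{H^2})\|w\|_\cV .
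\]
We use the backward uniqueness theorem of Bardos and Tartar \cite{BT}. It states that if $\mathcal S$ is positive and self-adjoint, $w\in L^2(0,T;\mathcal D(\mathcal S))\cap H^1(0,T;\cH)$, and $\|w'+\mathcal Sw\|\le b(t)\|\mathcal S^{1/2}w\|$ with $b\in L^2(0,T)$, then $w(T)=0$ implies $w\equiv0$. With $\mathcal S=\nu\mathcal A_0$ we obtain $\Pi y_0=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
We check the hypothesis of Proposition \ref{Pit} with $k=1$. Quadratic interactions suffice here.

\medskip\noindent\textbf{Step 1. Compactly supported linear flows.}
Set $a_{1,0}=1$, and define scalar differential operators by $P_m=1$ and
\[
a_{i,i-1}P_{i-1}=(\partial_t-\nu_{i,i}\Delta)P_i-\sum_{j\ge i}(a_{i,j}+B_{i,j}\cdot\nabla)P_j\qquad(i=m,\dots,1).
\]
Then $P_i$ is the sum of $c_i\Delta^{m-i}$, with $c_i\ne0$, and of terms of lower order in $x$. For a scalar test function $\psi$, let
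\[
Z[\psi]^{(i)}=P_i(\Delta-\nabla\operatorname{div})(\psi e).
\]
This field is divergence-free, and $\cL Z[\psi]=D\big((\Delta P_0\psi)e\big)$ modulo a gradient. Thus, for $z=\delta^{1/2}Z[\psi]$ and $v=\delta^{1/2}(\Delta P_0\psi)e$, we have $F=-\cP(z\cdot\nabla)z$ and
\begin{equation}\label{rey}
\iint_QF\cdot\varphi=\delta\sum_i\iint_QZ[\psi]^{(i)}\otimes Z[\psi]^{(i)}:\nabla\varphi^{(i)}.
\end{equation}

\noindent\textbf{Step 2. Prescribing the stresses.}
Let $h=\delta^{2\beta}$. Here \emph{moderate} means that each $C^j$ norm is bounded by a power of $1/h$ that does not depend on $\beta$. Let $g_h$ be the space-time mollification of $g/\delta$ at scale $h$, and set $S_i=-\nabla g_h^{(i)}-(\nabla g_h^{(i)})^\top$. We construct a moderate $\psi$ such that
\begin{equation}\label{stress}
\Big|\iint_Q\big(Z[\psi]^{(i)}\otimes Z[\psi]^{(i)}-S_i\big):\nabla\varphi^{(i)}\Big|\le Ch|\varphi|_2\qquad(1\le i\le m).
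\end{equation}

Take finitely many generic orthonormal bases of $\R^N$, and list their vectors as $p_1,p_2,\dots$. Then $p_l\cdot e\ne0$, the tensors $p_l\otimes p_l$ span the symmetric matrices, and their sum is a multiple of $\mathrm{Id}$. Write every symmetric matrix as $S=\sum\Gamma_l(S)\,p_l\otimes p_l$, with linear forms $\Gamma_l$. Choose a unit vector $\xi_l\perp p_l$ in a plane containing $p_l$ and $e$, so that $e-(\xi_l\cdot e)\xi_l=(p_l\cdot e)p_l$.

We start from $\psi=0$ and treat $i=m,\dots,1$ in turn. Suppose that \eqref{stress} holds for the indices greater than $i$, and let $S=S_i-Z[\psi]^{(i)}\otimes Z[\psi]^{(i)}$. Let $\chi$ be a moderate cutoff equal to $1$ on $\operatorname{supp}S$ and supported in its $h$-neighbourhood. Let $\Gamma=1+\max_l\|\Gamma_l(S)\|_{L^\infty}$. The functions $b_l=\chi\,(2\Gamma+2\Gamma_l(S))^{1/2}$ are moderate, and $\frac12\sum b_l^2\,p_l\otimes p_l-S$ is a scalar multiple of $\mathrm{Id}$. For $\Lambda\ge1$, set
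\[
\psi'=\sum_l\frac{b_l\cos(l\Lambda\,\xi_l\cdot x)}{c_i\,(p_l\cdot e)\,(l\Lambda)^{2(m-i+1)}} .
\]
Uniformly in $(x,t)$,
\[
Z[\psi']^{(i)}=\pm\sum_lb_l\cos(l\Lambda\,\xi_l\cdot x)\,p_l+O(h^{-C}/\Lambda),\qquad Z[\psi']^{(j)}=O(h^{-C}/\Lambda)\quad(j>i).
\]

Replace $\psi$ by $\psi+\psi'$. The stresses of index $j>i$ change by $O(h^{-C}/\Lambda)$. Up to the same error, the stress of index $i$ changes by $\frac12\sum b_l^2\,p_l\otimes p_l$, plus terms with moderate amplitudes that oscillate at frequency at least $\Lambda$. After one integration by parts, these terms contribute $O(h^{-C}/\Lambda)|\varphi|_2$. Since $\mathrm{Id}:\nabla\varphi^{(i)}=0$, the choice $\Lambda=h^{-C-1}$ gives \eqref{stress} for all indices $\ge i$, and the new $\psi$ is moderate. After $m$ steps its support is within $O(h)$ of that of $g$, hence in $\omega\times(0,3T/4)$.

\medskip\noindent\textbf{Step 3. Conclusion.}
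We have $\iint S_i:\nabla\varphi^{(i)}=\iint g_h^{(i)}\cdot\Delta\varphi^{(i)}$. So \eqref{rey} and \eqref{stress} give
\[
\Big|\iint_Q(F\cdot\varphi-g\cdot\Delta\varphi)\Big|\le C\delta h|\varphi|_3=C\delta^{1+2\beta}|\varphi|_3 .
\]
Moreover $\|z\|_{C^2}+\|v\|_{C^0}\le\delta^{1/2}h^{-C}$ and $\|F\|_{L^2}\le\delta h^{-C}$. Thus \eqref{imit} holds with $\theta=1/8$ and $\beta$ small enough, and Proposition \ref{Pit} applies.
\end{proof}

\end{document}
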